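\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\U{\mathbb{U}}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Projective Oka manifolds are elliptic]
{A short proof that projective Oka manifolds are elliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Forstneri\v c and L\'arusson
that projective Oka manifolds are elliptic. It needs no local sprays
and uses the Oka principle only over Stein spaces. The proof applies
unchanged to quasi-projective manifolds.
\end{abstract}

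\maketitle

\section{Introduction}\label{sec:intro}

A complex manifold $Y$ is called an Oka manifold if holomorphic maps to
$Y$ from neighbourhoods of compact convex sets in $\C^m$, $m\ge 1$, can
be approximated uniformly on these sets by entire maps $\C^m\to Y$.
This condition is equivalent to the Oka principle for maps from Stein
manifolds to $Y$; see \cite[Sect.\ 5.4]{F17}. Our manifolds are connected.

A spray on $Y$ is a holomorphic map $s:E\to Y$, where $E$ is a
holomorphic vector bundle over $Y$, such that $s(0_y)=y$ for all $y\in Y$.
It is dominating if $ds_{0_y}(E_y)=T_yY$ for all $y\in Y$. Gromov
\cite{G89} called a manifold with a dominating spray elliptic. He showed
that ellipticity implies the Oka property, noted that the converse is
true for Stein manifolds, and asked about the converse in general
\cite[3.2.A$''$]{G89}. We prove the following.

\begin{theorem}\label{th:main}
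An Oka manifold that is projective, or more generally quasi-projective,
is elliptic.
\end{theorem}

The projective case is due to Forstneri\v c and L\'arusson
\cite[Theorem 1.1]{FL}. Kusakabe and Matsumura \cite[Theorem 1.1]{KM}
extended it to weakly pseudoconvex manifolds with a positive line bundle.
Their theorem does not contain the quasi-projective case (see Remark
\ref{rem:examples}), which we have not found in the literature.
Some hypothesis is needed, since there are nonelliptic Oka manifolds,
both noncompact \cite{K20} and compact K\"ahler \cite[Theorem 1.2]{KM}.

Both earlier proofs have two stages. First, the flow of a vector field
provides a dominating spray near the zero section of a negative vector
bundle $E\to Y$. The vector field is found by computing in charts in
\cite{FL}, and from the vanishing of a symmetrised Atiyah class in
\cite{KM}. Then the local spray is made global. As $E$ is not Stein, this
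requires an Oka principle with jet interpolation beyond the standard one.
In \cite{FL} it is Stopar's theorem for 1-convex manifolds
\cite[Theorem 3.3]{S13}, whose hypothesis is verified by constructing a
second spray. In \cite{KM} it is proved by a gluing argument with
weighted $L^2$ estimates.

Our proof has neither stage. On the punctured cone over $Y$, we look for
equivariant sprays of the form
\[
	g(z,t)=z+t\,M(z)\,\sigma(t\,q(z)),\qquad t\in\C,
\]
where $M$ is an explicit polynomial matrix and $q$ is a Veronese map.
The unknown $\sigma$ is a vector-valued function on an affine cone $X$,
which is a Stein space. Taylor's formula and the implicit function theorem
show that the admissible values of $\sigma$ form a stratified fibre bundle
over $X$ with Oka fibres. The standard Oka principle (Theorem
\ref{th:oka} below), with a value prescribed at one point, supplies
$\sigma$. Composing finitely many maps $g$ finishes the proof.

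Several of the ingredients are borrowed. The use of negative bundles was
proposed by Gromov \cite[3.2.A$'$]{G89} and carried out in \cite{FL}.
The substitution $z+M(z)v$ is the one used to prove Tougeron's implicit
function theorem \cite[Chap.\ III]{T72}. Damping a spray by a power of
the equation of a hypersurface is the device in Gromov's algebraic
localisation lemma \cite[3.5.B]{G89}. Composition of sprays also goes
back to Gromov \cite[1.3.B]{G89}. Kaliman and Zaidenberg \cite{KZ1}
observed, in the algebraic category, that a composition of sprays of rank
one is again defined on a vector bundle. Algebraic sprays on punctured
cones are studied in \cite{AKZ,KZ2}.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $Y\subset\CP^{n-1}$ be a quasi-projective manifold of codimension $c$.
The punctured cone
\[
	C=\{z\in\C^n\setminus\{0\}:[z]\in Y\}
\]
is a locally closed algebraic submanifold of $\C^n$ of dimension $d=n-c$,
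and its closure $\overline C$ is an algebraic cone. A form will mean a
homogeneous polynomial on $\C^n$. We split vectors $v\in\C^n$ as
$v=(v',v'')\in\C^c\times\C^d$.

Fix a point $a\in C$ and a linear form $\ell$ with $\ell(a)=1$. Since $C$
is smooth at $a$, there is a $c$-tuple $P=(P_1,\ldots,P_c)$ of forms
vanishing on $C$ whose Jacobian matrix $DP$ has rank $c$ at $a$.
Multiplying the $P_i$ by powers of $\ell$, we may assume that they have
the same degree $e\ge1$. Append to $DP$ suitable constant rows,
multiplied by $\ell^{e-1}$, to obtain an $n\times n$ matrix $A$ of forms
of degree $e-1$ with $\det A(a)\ne0$. (If $c=0$, take $e=1$ and $A=I$;
equations with values in $\C^c$ are then vacuous.)

Near $a$, the set $P^{-1}(0)$ is a $d$-dimensional manifold, so it
coincides with $C$ there. Hence the closure of the constructible set
$P^{-1}(0)\setminus C$ is an algebraic cone containing $0$ but not $a$.
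Choose a form $h$ that vanishes on this cone but not at $a$, and put
\[
	f=h\det A,\qquad M=f^3A^{-1}=f^2h\adj A,\qquad \Phi(z,v)=z+M(z)v.
\]
Then $f(a)\ne0$, $f(0)=0$, and
\begin{equation}\label{eq:test}
	w\in C\iff P(w)=0\qquad\text{for all $w\in\C^n$ with $f(w)\ne0$}.
\end{equation}
The matrix $M(z)$ is invertible when $f(z)\ne0$. Its entries are forms
divisible by $f^2$, of degree $k+1$, where $k=3\deg f-e\ge2$. Since
$DP(z)M(z)v=f(z)^3v'$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
	P(\Phi(z,v))&=P(z)+f(z)^3H(z,v), &\quad H(z,v)&=v'+f(z)Q(z,v),\\
	f(\Phi(z,v))&=f(z)K(z,v), &\quad K(z,v)&=1+f(z)R(z,v),
\end{aligned}
\end{equation}
with polynomial maps $Q$ and $R$.

Let $q:\C^n\to\C^N$ be the Veronese map, whose components are all the
monomials of degree $k$. It is proper, it is an immersion away from $0$,
and its fibres are the orbits of the group of $k$-th roots of unity. Thus
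\[
	X=q(\overline C)\qquad\text{and}\qquad
	X_1=q(\overline C\cap\{f=0\})
\]
are closed algebraic cones in $\C^N$, with $0\in X_1$. By \eqref{eq:test}
we have $\overline C\cap\{f\ne0\}\subset C$, so $X\setminus X_1$ is
smooth and $q:C\cap\{f\ne0\}\to X\setminus X_1$ is an unbranched covering.

If $\lambda^k=1$, then $\Phi(\lambda z,v)=\lambda\Phi(z,v)$. We can
therefore define a subset $Z\subset X\times\C^n$ by letting its fibre over
$x=q(z)$, $z\in\overline C$, be
\[
	Z_x=\begin{cases}
	\{v\in\C^n:\Phi(z,v)\in C\} & \text{if } f(z)\ne0,\\
	\{v\in\C^n:v'=0\} & \text{if } f(z)=0.
	\end{cases}
\]
Note that $Z$ contains $X\times\{0\}$.

A holomorphic map $Z\to X$ of reduced complex spaces is called a
submersion if, locally on $Z$, it is isomorphic over $X$ to a projection
$U\times B\to U$, with $U$ open in $X$ and $B$ open in a Euclidean space.

\begin{lemma}\label{lem:bundle}
The set $Z$ is a locally closed analytic subset of $X\times\C^n$, and the
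projection $Z\to X$ is a holomorphic submersion. It is a holomorphic fibre
bundle with fibre $C$ over $X\setminus X_1$, and a trivial bundle with
fibre $\C^d$ over $X_1$.
\end{lemma}

\begin{proof}
Let $\zeta:U\to C$ be a holomorphic local inverse of $q$ on a small open
set $U\subset X\setminus X_1$. Then $(x,v)\mapsto(x,\Phi(\zeta(x),v))$ is
an automorphism of $U\times\C^n$ taking $Z|_U$ onto $U\times C$. This
proves all the claims over $X\setminus X_1$. By definition,
$Z|_{X_1}=X_1\times\{0\}\times\C^d$. It remains to describe $Z$ near a
point $(x_0,v_0)\in Z$ with $x_0\in X_1$.

Since $\deg f^3=k+\deg P$, the identities \eqref{eq:taylor} show that $H$
and $K$ are unchanged when $z$ is multiplied by a $k$-th root of unity.
So only monomials whose degree in $z$ is divisible by $k$ occur in them,
and we may write them as polynomials in $x=q(z)$ and $v$. We claim that
\[
	Z\cap\{K\ne0\}=\{(x,v)\in X\times\C^n: H=0,\ K\ne0\}.
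\]
Over $X_1$ this is clear, since $H=v'$ there. If $z\in\overline C$,
$f(z)\ne0$ and $K\ne0$, then \eqref{eq:taylor} gives $f(\Phi(z,v))\ne0$
and $P(\Phi(z,v))=f(z)^3H$. By \eqref{eq:test}, $\Phi(z,v)\in C$ if and
only if $H=0$, as claimed.

Now $K(x_0,v)=1$ and $H(x_0,v)=v'$ for all $v$. By the implicit function
theorem in $\C^N\times\C^n$, the set $Z$ is, near $(x_0,v_0)$, a
holomorphic graph $v'=\phi(x,v'')$ over a neighbourhood of $(x_0,v_0'')$
in $X\times\C^d$.
\end{proof}

From now on, assume that $Y$ is Oka. The total space of a holomorphic
fibre bundle with Oka base and Oka fibre is Oka
\cite[Theorem 5.6.5]{F17}, so the $\C^*$-bundle $C$ over $Y$ is an Oka
manifold. The only other result we need from Oka theory is the following
case of Forstneri\v c's Oka principle \cite[Theorem 1.4 (B)]{F10}; see also
\cite[Theorem 5.4.4]{F17}.

\begin{theorem}\label{th:oka}
Let $Z\to X$ be a holomorphic submersion onto a reduced Stein space.
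Suppose that $X=X_0\supset X_1\supset\cdots\supset X_r=\varnothing$ are
closed subvarieties such that each $X_i\setminus X_{i+1}$ is smooth of
pure dimension, and $Z$ is a holomorphic fibre bundle with Oka fibre over
each of its components. Given a continuous section $X\to Z$ and a point
of $X$, there is a holomorphic section $X\to Z$ with the same value at
that point.
\end{theorem}

By Lemma \ref{lem:bundle}, the theorem applies to our $Z\to X$, with any
stratification of the affine variety $X_1$.

\begin{lemma}\label{lem:sprays}
There are holomorphic maps $g_1,\ldots,g_d:C\times\C\to C$, each satisfying
\begin{equation}\label{eq:weight}
	g(z,0)=z,\qquad g(\lambda z,\lambda^{-k}t)=\lambda g(z,t)
	\quad(\lambda\in\C^*),
\end{equation}
such that the vectors $\partial_tg_j(z,0)$ span $T_zC$ at every point
$z\in C$ with $f(z)\ne0$.
\end{lemma}

\begin{proof}
Near $(0,0)$, write $Z$ as a graph $v'=\phi(x,v'')$ over $U\times B$,
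where $U$ is a neighbourhood of $0$ in $X$ and $B\subset\C^d$ is a ball
centred at $0$. We have $\phi(x,0)=0$ and $\phi(0,v'')=0$. Take a
continuous function $\chi:X\to[0,1]$ with compact support in $U$ and equal
to $1$ near $0$. For $b\in B$, the map
\[
	x\longmapsto\bigl(\phi(x,\chi(x)b),\,\chi(x)b\bigr),
\]
extended by zero outside $U$, defines a continuous section of $Z$.
Theorem \ref{th:oka} gives a holomorphic map $\sigma:X\to\C^n$ with
$\sigma(0)=(0,b)$ and $\sigma(x)\in Z_x$ for all $x\in X$. As $X$ is a
cone, the formula
\[
	g(z,t)=z+t\,M(z)\,\sigma(t\,q(z))
\]
defines a holomorphic map $C\times\C\to\C^n$. It satisfies
\eqref{eq:weight} because $q$ and $M$ are homogeneous of degrees $k$ and
$k+1$.

Let us check that $g$ takes values in $C$. For $z\in C$, the point
$g(z,1)=\Phi(z,\sigma(q(z)))$ lies in $C$ by the definition of $Z$ if
$f(z)\ne0$, and it equals $z$ if $f(z)=0$, since then $M(z)=0$. Every
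$t\ne0$ can be written as $\lambda^k$, and then
$g(z,t)=\lambda^{-1}g(\lambda z,1)\in C$. Finally, $g(z,0)=z\in C$.

It follows that $\partial_tg(z,0)=M(z)(0,b)$ belongs to $T_zC$. Let $b$
run through a basis of $\C^d$ contained in $B$. When $f(z)\ne0$, the
matrix $M(z)$ is invertible, so we obtain $d$ independent vectors in the
$d$-dimensional space $T_zC$.
\end{proof}

We now let the point $a$ vary. The resulting Zariski open sets $\{f\ne0\}$
cover $C$, so finitely many of them do. Lemma \ref{lem:sprays} thus
provides holomorphic maps $g_1,\ldots,g_m:C\times\C\to C$, satisfying
\eqref{eq:weight} with exponents $k_1,\ldots,k_m$, such that the vectors
$\partial_tg_j(z,0)$ span $T_zC$ for every $z\in C$. Write
$g_j^t=g_j(\cdot,t)$ and define $G:C\times\C^m\to C$ by
\begin{equation}\label{eq:G}
	G(z,t_1,\ldots,t_m)=g_m^{t_m}\circ\cdots\circ g_1^{t_1}(z).
\end{equation}
Then $G(z,0)=z$, $\partial_{t_j}G(z,0)=\partial_tg_j(z,0)$, and
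\[
	G(\lambda z,\lambda^{-k_1}t_1,\ldots,\lambda^{-k_m}t_m)
	=\lambda G(z,t_1,\ldots,t_m),\qquad\lambda\in\C^*.
\]
Let $\U\to Y$ be the tautological line bundle, with fibre $\C z$ over
$[z]$, and let $E=\U^{k_1}\oplus\cdots\oplus\U^{k_m}$. By the last identity,
\[
	s\bigl(t_1z^{\otimes k_1},\ldots,t_mz^{\otimes k_m}\bigr)
	=[G(z,t_1,\ldots,t_m)]
\]
is independent of the representative $z\in C$ of the base point $[z]$, so
it defines a holomorphic spray $s:E\to Y$. The vectors
$\partial_{t_j}G(z,0)$ span $T_zC$ and the projection $C\to Y$ is a
submersion, so $s$ is dominating. This proves Theorem \ref{th:main}. \qed

\begin{remark}
Everything in the construction of $s$ is polynomial except for the sections
$\sigma$. For an illustration, take $Y=\C^*\subset\CP^1$, so that
$C=(\C^*)^2$. We may choose $f=z_1z_2$ and $M=f^3I$, with $k=5$. In terms
of the Veronese coordinates $x_1=z_1^2z_2^3$ and $x_2=z_1^3z_2^2$, the set
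$Z$ is given by $(1+x_1v_1)(1+x_2v_2)\ne0$. Its section
$\sigma(x)=((\exp x_1-1)/x_1,\,0)$ yields
$g(z,t)=(z_1\exp(tz_1^2z_2^3),\,z_2)$.
\end{remark}

\section{Consequences and further remarks}\label{sec:remarks}

The proof also recovers the description of the spray bundle given in
\cite{FL} for projective manifolds.

\begin{corollary}
Let $Y\subset\CP^{n-1}$ be a quasi-projective Oka manifold. For every
sufficiently large $k$, there is a dominating spray on $Y$ defined on a
direct sum of copies of $\U^k$. The punctured cone over $Y$ has a
dominating spray defined on a trivial bundle.
\end{corollary}

\begin{proof}
The map $G$ in \eqref{eq:G} proves the second claim. For the first, let
$k\ge\max_jk_j$ and replace each $g_j$ by the $n$ maps
$(z,t)\mapsto g_j(z,z_i^{k-k_j}t)$, $i=1,\ldots,n$. All of them satisfy
\eqref{eq:weight} with exponent $k$. Their $t$-derivatives at $t=0$ still
span $T_zC$, because some coordinate of $z$ is nonzero. Now compose them
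as before.
\end{proof}

Next, holomorphic ellipticity is a Zariski-local property of
quasi-projective manifolds.

\begin{corollary}
A quasi-projective manifold covered by elliptic Zariski open subsets is
elliptic.
\end{corollary}

\begin{proof}
These subsets are Oka by Gromov's theorem. A manifold covered by Zariski
open Oka subsets is Oka by Kusakabe's localisation theorem
\cite[Theorem 1.4]{K21}, so Theorem \ref{th:main} applies.
\end{proof}

\begin{remark}\label{rem:examples}
Let $Y$ be the complement of a nonempty subvariety of codimension at least
two in a projective manifold $W$. Plurisubharmonic functions on $Y$ extend
to $W$ and are therefore constant. Hence $Y$ is not weakly pseudoconvex,
and the theorems of \cite{FL,KM} do not apply to it. According to the
preprint \cite[Corollary 5.7]{ADGWX}, $Y$ is Oka whenever $W$ is rationally
connected. Combined with that result, Theorem \ref{th:main} shows that such
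complements in rationally connected manifolds are elliptic.
\end{remark}

\end{document}
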